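# Connected Hopf algebras of Gelfand–Kirillov dimension five

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify connected Hopf algebras of Gelfand–Kirillov dimension five. They form thirty disjoint families, which we describe by explicit Lie bialgebra structure constants. We also restrict, in every finite dimension, the connected Hopf algebras whose primitive space has dimension two.

## 1. Introduction

We work over $k=\mathbb C$, because the results we cite are stated there. Our own arguments use only that $k$ is algebraically closed of characteristic zero. A Hopf algebra $H$ is *connected* if its coradical is $k$. Write $P(H)$ for its primitive space and $p(H)=\dim P(H)$.

### Previous results

- Zhuang [Zh] classified connected Hopf algebras of GK-dimension at most three.
- Wang, Zhang and Zhuang [WZZ] classified those of GK-dimension four. They also showed that $H$ is the enveloping algebra of a coassociative Lie algebra whenever $\operatorname{GKdim}H\le p(H)+1<\infty$.
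- Brown, Gilmartin and Zhang [BGZ] found an example of GK-dimension five, with $p(H)=3$, that is not an enveloping algebra even as an algebra. This refutes part of the outline for dimension five proposed in [WZZ, Remark 2.10].
- Etingof and Gelaki [EG] proved that connected Hopf algebras are the quantizations of Poisson prounipotent groups. Their theorem does not determine which Poisson structures exist.
- Hu proved that connected Hopf algebras of GK-dimension at most six are iterated Hopf Ore extensions, without classifying them (see the introduction of [YZ]).

To our knowledge, four is the largest dimension in which a classification was known.

### New results

The Etingof–Gelaki functor attaches a connected Hopf algebra $Q(\mathfrak g)$ to each finite-dimensional Lie bialgebra $\mathfrak g$ whose dual Lie algebra is nilpotent (Section 2).

**Theorem A.** *The connected Hopf algebras of GK-dimension five are, up to isomorphism, exactly the $Q(\mathfrak g)$ with $\mathfrak g$ in one of the thirty families of Section 3. Members of different families are not isomorphic. The numbers of families with $p(H)=5,4,3,2$ are $1,4,19,6$, respectively.*

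The families are parametrized: the only equations left unsolved in the list are linear. Two members of one family give isomorphic Hopf algebras exactly when a linear change of basis identifies their brackets and cobrackets. As in [WZZ, Example 4.4], we do not select a unique parameter value for every isomorphism class.

**Theorem B.** *Let $H$ be a connected Hopf algebra of finite GK-dimension $n$, and suppose that $P(H)$ has basis $X,Y$.*

1. *If $n\ge4$, then $XY=YX$.*
2. *If $n\ge5$ and $\Delta Z=Z\otimes1+1\otimes Z+X\otimes Y-Y\otimes X$, then $\operatorname{ad}Z$ is nilpotent on $P(H)$. In the notation of [WZZ], the elements $X,Y,Z$ generate $A(0,0,0)$ or $A(0,0,1)$.*

Part (1) was known for $n=4$ [WZZ, Proposition 4.17]. Both bounds are sharp, by [WZZ, Examples 4.2 and 4.5].

## 2. Preliminaries

### 2.1. Reduction to Lie bialgebras

A Lie bialgebra is a Lie algebra $\mathfrak g$ with a map $d:\mathfrak g\to\Lambda^2\mathfrak g$ whose transpose is a Lie bracket on $\mathfrak g^*$ and which satisfies
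$$d[a,b]=a\cdot db-b\cdot da.\tag{1}$$
The dot denotes the adjoint action. We call $\mathfrak g$ *conilpotent* if it is finite-dimensional and $\mathfrak g^*$ is nilpotent. Put $P=\ker d$, a subalgebra.

**Theorem** (Etingof–Gelaki [EG, §4, Theorem 4.2], based on [EK]). *Etingof–Kazhdan quantization, with the deformation parameter specialized to $1$, is an equivalence from the category of Poisson Hopf algebras $\mathcal O(G)$, with $G$ prounipotent, to the category of connected Hopf algebras.*

In this construction the underlying vector spaces, linear maps and coradical filtrations are unchanged. The product and coproduct are those of $\mathcal O(G)$ plus universal correction terms involving the Poisson bracket. That bracket lowers the coradical filtration. Hence the sums are finite on each element, and the associated graded Hopf algebra is unchanged.

A connected Hopf algebra has the same GK-dimension as its associated graded algebra [Zh, §6]. So the quantization of $\mathcal O(G)$ has GK-dimension $\dim G$.

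Poisson unipotent groups $G$ correspond to conilpotent Lie bialgebras $\mathfrak g=(\operatorname{Lie}G)^*$. We obtain an equivalence $Q$ from conilpotent Lie bialgebras to connected Hopf algebras of finite GK-dimension, with
$$\operatorname{GKdim}Q(\mathfrak g)=\dim\mathfrak g,\qquad P(Q(\mathfrak g))=\operatorname{Hom}(G,\mathbb G_a)=P.\tag{2}$$
If the bracket of $\mathfrak g$ is zero, then $Q(\mathfrak g)=\mathcal O(G)$. Using [EG] to study connected Hopf algebras was suggested in [BGZ].

### 2.2. Conventions

We write $ab$ for $a\wedge b$. An element of $\Lambda^2\mathfrak g$ is *exact* if it lies in $d\mathfrak g$. Exact elements are closed for the extension of $d$ to $\Lambda\mathfrak g$.

"The triple $(a,b,c)$" means the Jacobi identity for $a,b,c$. *Weights* are generalized eigenvalues of an operator $\operatorname{ad}a$. They add under brackets.

Put $J=\langle x,y\rangle$, and write $v=v_xx+v_yy$ for $v\in J$. Operators on $J$ are matrices in the basis $x,y$. The $E_{ij}$ are matrix units and $N=E_{12}$, so $Nx=0$ and $Ny=x$.

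If $K$ is a proper subcoalgebra of a conilpotent $\mathfrak g$, then
$$\text{there is }b\notin K\text{ with }db\in\Lambda^2K.\tag{3}$$
Indeed, nilpotency gives $[\mathfrak g^*,K^\perp]\ne K^\perp$.

### 2.3. A trace lemma

For $\xi\in\mathfrak g^*$ put $T_\xi=(\xi\otimes1)d$.

**Lemma 1.** *Let $K$ be a sub-bialgebra of a conilpotent $\mathfrak g$. Let $W\supseteq K$ be a subspace with $[K,W]\subseteq W$ and $dW\subseteq\Lambda^2W$. For all $a\in K$ and $\xi\in\mathfrak g^*$, the operator $\operatorname{ad}(T_\xi a)$ has trace zero on $W/K$.*

*Proof.* Apply $\xi\otimes1$ to (1), with $b\in W$. Since $da\in\Lambda^2K$, we get
$$[T_\xi,\operatorname{ad}a]=T_{\xi\circ\operatorname{ad}a}+\operatorname{ad}(T_\xi a)\quad\text{on }W/K.$$
Each $T_\eta$ is the transpose of an adjoint operator of $\mathfrak g^*$, so it is nilpotent. Take traces. ∎

### 2.4. Two auxiliary lists

For $\nu\in\{0,1\}$, a *$\nu$-pair* is a pair of square matrices with $[S,T]=\nu T$. Let $Z(T)$ be the centralizer of $T$.

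**Lemma 2.** *Up to conjugation, the $\nu$-pairs of size two or three are the following.*

- *For $\nu=0$: two polynomials in one Jordan matrix; or, in size three, two elements of $\langle1,E_{12},E_{13}\rangle$ or two elements of $\langle1,E_{13},E_{23}\rangle$.*
- *For $\nu=1$: $T=0$ and $S$ is a Jordan matrix; or $T=E_{12}$ and $S\in E_{11}+Z(T)$; or $T=E_{12}+E_{23}$ and $S\in\operatorname{diag}(2,1,0)+Z(T)$.*

*Proof.* Let $\nu=0$. If the joint generalized eigenspaces have dimension at most two, both matrices are polynomials in one matrix. Otherwise, after subtracting scalars, we may take both strictly upper triangular of size three. If some linear combination has rank two, both are polynomials in it. If not, the $(1,2)$ entry or the $(2,3)$ entry vanishes on their span.

If $\nu=1$, then $T$ is nilpotent. Put it in Jordan form and solve the linear equation for $S$. ∎

A *left-symmetric algebra* is an algebra $(V,\circ)$ whose left multiplications satisfy $[L_a,L_b]=L_{a\circ b-b\circ a}$. The two-dimensional ones are known; see the table in [BB]. Written as $(e_1\circ e_1,\ e_1\circ e_2,\ e_2\circ e_1,\ e_2\circ e_2)$, they are

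$$\begin{aligned}
\nu=0:\quad&(0,0,0,0),\ (e_1,0,0,0),\ (e_1,0,0,e_2),\ (0,e_1,e_1,e_2),\ (0,0,0,e_1);\\
\nu=1:\quad&(0,0,-e_1,\zeta e_2),\ (0,\zeta e_1,(\zeta-1)e_1,\zeta e_2),\ (0,0,-e_1,e_1-e_2),\\
&(e_2,0,-e_1,-2e_2),\ (0,e_1,0,e_1+e_2).
\end{aligned}\tag{4}$$

Here $\zeta\in k$ and $e_1\circ e_2-e_2\circ e_1=\nu e_1$. For an algebra in (4), put
$$B_i=L_{e_i}-\tfrac13\operatorname{tr}L_{e_i},\qquad\text{so that}\qquad L_{e_i}=B_i+\operatorname{tr}B_i.$$

## 3. The list

There are nine nilpotent Lie algebras of dimension five [dG]. Their duals are the following Lie coalgebras. Unlisted cobrackets are zero.

| Type | Basis | Cobracket | $\dim P$ |
|---|---|---|---|
| I | any | $0$ | 5 |
| II | $x,y,s,t,z$ | $dz=xy$ | 4 |
| III | $x,y,s,t,z$ | $dz=xy+st$ | 4 |
| IV | $x,y_1,y_2,z_1,z_2$ | $dz_i=xy_i$ | 3 |
| V, VI | $x,y,s,z,w$ | $dz=xy,\ dw=xz+\varepsilon ys$ | 3 |
| VII | $x,y,z,u_1,u_2$ | $dz=xy,\ du_1=xz,\ du_2=yz$ | 2 |
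| VIII, IX | $x,y,z,w,t$ | $dz=xy,\ dw=xz,\ dt=xw+\varepsilon yz$ | 2 |

We have $\varepsilon=0$ in types V and VIII, and $\varepsilon=1$ in types VI and IX.

Below, unlisted brackets of basis vectors are zero and $\nu\in\{0,1\}$. Unless restricted, the other Greek parameters are arbitrary scalars, and $c,c_1,c_2,p,q,r$ are arbitrary vectors of $J$.

### Five or four primitive elements

**I.** Any five-dimensional Lie algebra; these are listed in [SW]. This family gives the enveloping algebras.

**II.1.** $[x,y]=y,\ [s,t]=\nu t,\ [x,z]=z+\lambda y,\ [s,z]=\mu y$.

**II.2.** The space $J$ is abelian, $s$ and $t$ act on it by a $\nu$-pair from Lemma 2, and $[s,t]=\nu t+c$. For $a\in P$, let $\chi(a)$ be the trace of $\operatorname{ad}a$ on $J$. Then $[a,z]=\chi(a)z+f(a)$, where $f\in\operatorname{End}P$ is any solution of the linear system
$$f([a,b])=(\operatorname{ad}a-\chi(a))f(b)-(\operatorname{ad}b-\chi(b))f(a).\tag{5}$$

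**III.1.** $P$ is an abelian ideal, on which $z$ acts by any matrix.

**III.2.** $[x,y]=2y,\ [x,s]=s,\ [x,t]=t,\ [s,t]=y,\ [x,z]=2z+\lambda y$.

### Three primitive elements

**IV.1.** $[y_1,x]=2x,\ [y_1,y_2]=-y_2,\ [y_1,z_1]=2z_1+\lambda x,\ [y_1,z_2]=z_2,\ [y_2,z_1]=z_2$.

**IV.2.** Take an algebra from (4) with $e_i=y_i$. Then
$$[y_1,y_2]=x,\quad [z_i,y_j]=B_iy_j,\quad [z_i,x]=(\operatorname{tr}B_i)x,\quad [z_1,z_2]=\nu z_1+\lambda x.$$

**IV.3.** Here we use a different basis: $\mathfrak g=P\oplus\langle u,v\rangle$ with $P=k^3$ abelian. The elements $u,v$ act on $P$ by a $\nu$-pair $(S,T)$ from Lemma 2, and $[u,v]$ is any element of $\nu v+P$. The cobrackets $du=\omega_1$ and $dv=\omega_2$ are any two independent elements of $\Lambda^2P$ with
$$S\cdot\omega_2-T\cdot\omega_1=\nu\omega_2.$$

**V.1.** $[z,y]=y,\ [z,w]=-w,\ [w,y]=z,\ [s,x]=\nu x,\ [s,y]=-\nu y,\ [s,w]=\nu w$.

**V.2.** $[z,x]=x,\ [z,w]=w+\lambda x,\ [s,x]=\beta x,\ [s,y]=-\beta y,\ [s,w]=\beta w+\mu x,\ [w,y]=\tau x$, where $(\beta,\tau)$ is $(0,0)$, $(1,0)$ or $(0,1)$.

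**V.3.** $[z,y]=x,\ [s,x]=x,\ [s,z]=z+\lambda x,\ [s,w]=2w$.

**V.4.** $[z,y]=[s,y]=x,\ [w,x]=\lambda x,\ [w,y]=\mu y,\ [s,z]=\tau y$, and
$$[s,w]=\tau z+(\mu-\lambda-\tau)s+p,\qquad [z,w]=-(\lambda+\mu)z+2\mu s+q,$$
where $\tau\in\{0,\mu-2\lambda\}$ and $p_y=q_y$.

**V.5.** $[z,y]=x,\ [w,x]=\lambda x,\ [s,w]=\rho s+\mu x,\ [z,w]=-\lambda z+\sigma s+q$.

**V.6.** $[s,y]=x,\ [w,x]=\lambda x,\ [w,y]=\mu y,\ [s,z]=\tau y$, and
$$[s,w]=\tau z+(\mu-\lambda)s+p,\qquad [z,w]=-(\lambda+\mu)z+\kappa x,$$
where $\tau=0$ or $\mu=2\lambda$.

**V.7.** $[s,x]=x,\ [s,y]=-2y,\ [s,z]=-z,\ [w,y]=\lambda y,\ [z,w]=-\lambda z$.

**V.8.** $[s,x]=\beta x,\ [s,y]=\delta x+(1-2\beta)y,\ [s,z]=(1-\beta)z+c,\ [s,w]=w+c_yz+p,\ [z,w]=q$, where $[s,q]=(2-\beta)q$. In particular $q=0$ unless $\beta=\pm1$.

**V.9.** $[s,x]=2x,\ [s,y]=-y,\ [s,z]=z,\ [s,w]=3w,\ [w,y]=x$.

**V.10.** $[s,y]=y,\ [s,z]=z+\lambda y,\ [s,w]=w+\lambda z,\ [w,x]=y$.

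**VI.1.** $[s,y]=2y,\ [s,z]=2z,\ [s,w]=2w+\mu y,\ [z,x]=y,\ [w,x]=z+\lambda y$.

**VI.2.** $[s,y]=x,\ [z,x]=2x,\ [z,y]=y,\ [z,s]=s,\ [z,w]=2w+\lambda x$.

**VI.3.** $[s,y]=x,\ [z,x]=-x,\ [z,y]=-2y,\ [z,s]=s,\ [z,w]=2w,\ [w,x]=3s,\ [w,y]=-3z$.

**VI.4.** $[z,y]=x,\ [w,x]=\lambda x,\ [w,y]=s,\ [s,w]=\rho s+\mu x,\ [z,w]=-\lambda z+\sigma s+q$.

**V.11** ($\varepsilon=0$) and **VI.5** ($\varepsilon=1$). The element $w$ acts on $J$ by a matrix $E=(e_{ij})$, and
$$[s,z]=c,\qquad [s,w]=c_yz+\rho s+p,\qquad [z,w]=(\varepsilon c_x-\operatorname{tr}E)z+\sigma s+q.$$
One of the following holds:

- $c=0$;
- $c=x,\ e_{21}=0,\ \rho=e_{22}-\varepsilon$;
- $c=y,\ e_{12}=0,\ \rho=e_{11}$.

### Two primitive elements

**VII.** Take an algebra from (4) with $e_1=x$, $e_2=y$. Then $u_i$ acts on $J$ by $B_i$, and
$$[u_i,z]=(\operatorname{tr}B_i)z+c_i,\qquad [u_1,u_2]=\nu u_1-\big((c_1)_x+(c_2)_y\big)z+c,$$
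where $(B_1-\operatorname{tr}B_1)c_2=(B_2-\operatorname{tr}B_2+\nu)c_1$.

**VIII.1.** $[w,x]=-2x,\ [w,y]=y,\ [w,z]=-z,\ [t,y]=z,\ [t,w]=2t+\lambda x$.

**VIII.2.** $[z,y]=x,\ [w,z]=\sigma x-2\mu y,\ [t,x]=\lambda x,\ [t,y]=\mu y,\ [t,z]=(\lambda-\mu)z$, and
$$[t,w]=(2\lambda-\mu)w+\rho x+2(\lambda-\mu)\sigma y,$$
where $\mu\in\{0,\lambda\}$.

**IX.1.** $[z,y]=x,\ [w,x]=2x,\ [w,z]=2z,\ [t,y]=-z+\lambda x,\ [t,w]=-2t+\mu x$.

**VIII.3** ($\varepsilon=0$) and **IX.2** ($\varepsilon=1$). With $\theta=\lambda+\mu+p_y$,
$$[w,y]=\nu x,\quad [w,z]=p,\quad [t,x]=\lambda x,\quad [t,y]=\sigma x+\mu y,\quad [t,z]=\theta z+q,$$
$$[t,w]=(\lambda+\theta-\varepsilon\nu)w+(q_y+\varepsilon p_x)z+r.$$
One of the following holds:

- $\nu=0,\ p=0$;
- $\nu=0,\ p=x,\ \mu=-\lambda$;
- $\nu=0,\ p=y,\ \sigma=0,\ \mu=-3\lambda-2$;
- $\nu=1,\ p=0,\ q_y=0,\ \lambda=\varepsilon-2\mu$;
- $\nu=1,\ p=\tau y\ne0,\ q_y=\sigma\tau,\ \lambda=(\varepsilon-3\tau)/5,\ \mu=(2\varepsilon-\tau)/5$.

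We now determine, for each type, all skew brackets satisfying (1) and the Jacobi identity. Type I needs no argument.

## 4. Types II, III and IV

### 4.1. Types II and III

Put $\omega=dz$. Condition (1) says that $P$ is closed under the bracket and that, for $a\in P$,
$$a\cdot\omega=\chi(a)\omega,\qquad [a,z]=\chi(a)z+f(a),$$
with $\chi\in P^*$ and $f\in\operatorname{End}P$. The Jacobi identity then says that $P$ is a Lie algebra and that (5) holds.

In type II, the condition on $\omega$ means that $J$ is an ideal of $P$. If $J$ is abelian, choose a basis $s,t$ of a complement with $[s,t]\equiv\nu t$ modulo $J$. This gives II.2.

Otherwise take $[x,y]=y$. This Lie algebra has zero centre and only inner derivations, so $P=J\oplus\mathfrak q$ with $\mathfrak q$ the centralizer of $J$. Choose $z$ of weight $1$ for $\operatorname{ad}x$. Weights give
$$[x,z]=z+\lambda y,\qquad [y,z]=0,\qquad [a,z]=\varphi(a)y\quad(a\in\mathfrak q).$$
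Equation (5) says that $\varphi$ is a character of $\mathfrak q$. Choosing $t\in\ker\varphi$ and $s$ with $[s,t]=\nu t$ gives II.1.

In type III, let $\Omega$ be the symplectic form on $P$ inverse to $\omega$. The bracket on $P$ is determined by $\chi$. Indeed, if $D$ is the difference of two brackets with the same $\chi$, then $\Omega(D(a,b),c)$ is skew in $a,b$ and symmetric in $b,c$, hence zero.

Thus $\chi=0$ gives III.1. The symplectic group is transitive on nonzero $\chi$, and the bracket on $P$ in III.2 realizes one such $\chi$. For this bracket, choose $z$ of weight $2$ for $\operatorname{ad}x$. Weights then force III.2, which satisfies (5).

### 4.2. Type IV

Extend $y_i\mapsto z_i$, $x\mapsto0$ to a linear map $a\mapsto z_a$ on $P$. Then $dz_a=xa$ and $d\mathfrak g=x\wedge P$.

By (1), $P$ preserves $x\wedge P$. Hence $[a,x]=\chi(a)x$ for some $\chi\in P^*$, and
$$[a,z_b]\equiv z_{\chi(a)b+[a,b]}\pmod P\qquad(a,b\in P).\tag{6}$$
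Also
$$d[z_1,z_2]=[z_1,x]y_2-[z_2,x]y_1+x\big([z_1,y_2]-[z_2,y_1]\big).\tag{7}$$
This lies in $\Lambda^2P$, so (6) gives
$$2[y_1,y_2]\equiv\chi(y_2)y_1-\chi(y_1)y_2\pmod{kx}.$$

**Suppose $\chi\ne0$.** Arrange $\chi(y_1)=2$ and $\chi(y_2)=0$. We may then choose $x,y_1,y_2,z_1,z_2$ of weights $2,0,-1,2,1$ for $\operatorname{ad}y_1$. Weights and (6) leave the brackets IV.1, together with a possible bracket $[y_2,z_2]=\mu y_1$. The triple $(x,y_2,z_2)$ gives $\mu=0$. Conversely, IV.1 satisfies (6) and (7), and it extends a nilpotent Lie algebra by a derivation.

**Suppose $\chi=0$.** Then $P$ is an ideal, and it is abelian or Heisenberg. If it is abelian, the Jacobi identity and (1) are exactly the conditions in IV.3.

Otherwise scale so that $[y_1,y_2]=x$, and put $V=\langle y_1,y_2\rangle$. Every derivation of $P$ is uniquely the sum of an inner derivation and a derivation preserving $V$. After adjusting the $z_i$, each $z_a$ with $a\in V$ acts on $V$ by some $B_a$ and on $x$ by $\operatorname{tr}B_a$.

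Put $a\circ b=(B_a+\operatorname{tr}B_a)b$ and $m=y_1\circ y_2-y_2\circ y_1$. By (7), $[z_1,z_2]=z_m+b$ with $b\in P$. The remaining Jacobi identities say that $b\in kx$ and $[B_{y_1},B_{y_2}]=B_m$. Since $B\mapsto B+\operatorname{tr}B$ is an automorphism of $\mathfrak{gl}_2$, the last equation says that $\circ$ is left-symmetric. This gives IV.2.

## 5. Types V and VI

### 5.1. Solving the cocycle condition

Here $d\mathfrak g=\langle xy,\ xz+\varepsilon ys\rangle$. For $a\in P$, the element $d[a,z]=a\cdot(xy)$ is exact and lies in $\Lambda^2P$, so it is a multiple of $xy$. Hence $J$ is an ideal of $P$, and $K=P+kz$ is a sub-bialgebra.

The $yz$-coefficient of
$$d[a,w]=[a,x]z+x[a,z]+\varepsilon\,a\cdot(ys)$$
vanishes, so $[P,x]\subseteq kx$. Write $[y,x]=\alpha x$. Then $[y,z]\equiv\alpha z$ modulo $P$ and $[y,w]\equiv2\alpha w$ modulo $K$. Since $y=T_\xi z$ for some $\xi$, Lemma 1 gives $\alpha=0$.

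So $J$ is abelian and $[z,J]\subseteq P$. For $a\in J$ we have $d[w,a]=x[z,a]+\varepsilon y[s,a]$. Its $xs$-coefficient shows that $[z,J]\subseteq J$. Let $s$ and $z$ act on $J$ by
$$S=\begin{pmatrix}\beta&\delta\\0&\gamma\end{pmatrix},\qquad A=(a_{ij}).$$
For some $E=(e_{ij})\in\operatorname{End}J$, $c\in J$ and scalars $e,e',e''$, we now have
$$[w,x]=(a_{21}-\varepsilon\beta)z+Ex+es,\qquad [w,y]=(a_{22}-\varepsilon\delta)z+Ey+e's,$$
$$[s,z]=(\beta+\gamma)z+c+e''s.$$
Next,
$$d[s,w]=(2\beta+\gamma)xz+\varepsilon\gamma\,ys+c_y\,xy+(e''+\varepsilon\delta)xs.$$
Exactness gives $e''=-\varepsilon\delta$ and $\varepsilon\beta=0$. Finally,
$$\begin{aligned}d[z,w]={}&(a_{11}-a_{22}+\varepsilon\delta)xz+(\varepsilon c_x-\operatorname{tr}E)xy+(2a_{21}-\varepsilon\gamma)yz\\&+(\varepsilon a_{12}-e')xs+(e+\varepsilon a_{22}+\varepsilon\delta)ys.\end{aligned}$$
Therefore (1) holds exactly when $\varepsilon\beta=0$, $2a_{21}=\varepsilon\gamma$, and
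$$\begin{aligned}
[w,x]&=a_{21}z+Ex+\varepsilon(a_{11}-2a_{22})s,\\
[w,y]&=(a_{22}-\varepsilon\delta)z+Ey+\varepsilon a_{12}s,\\
[s,z]&=(\beta+\gamma)z-\varepsilon\delta s+c,\\
[s,w]&=(2\beta+\gamma)w+c_yz+\rho s+p,\\
[z,w]&=(a_{11}-a_{22}+\varepsilon\delta)w+(\varepsilon c_x-\operatorname{tr}E)z+\sigma s+q.
\end{aligned}\tag{8}$$

The triples $(s,x,y)$ and $(z,x,y)$ hold automatically. The triples $(s,z,x)$ and $(s,z,y)$ say
$$[S,A]=(\beta+\gamma)A-\varepsilon\delta S.\tag{9}$$

The following basis changes preserve $d$, and hence the form (8). We may rescale $x,y,s$, and $z,w$ accordingly; if $\varepsilon=1$, the factor for $s$ must be the square of that for $x$. We may also make the following *shifts*, with $u\in k$ and $a\in P$:
$$(y,z)\mapsto(y+ux,\ z-\varepsilon us),\quad (s,w)\mapsto(s+ux,\ w-\varepsilon uz),\quad s\mapsto s+uy,$$
$$z\mapsto z+ux,\quad (z,w)\mapsto(z+uy,\ w+uz),\quad w\mapsto w+a.$$
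Each shift is named after its first vector.

### 5.2. Type V

Here $a_{21}=0$, and the triple $(w,x,y)$ says $a_{11}a_{22}=0$. After rescaling and shifting $y$, the matrix $A$ is $E_{22}$, $E_{11}$, $N$ or $0$.

**Case $A=E_{22}$.** By (9), $S=\operatorname{diag}(\beta,-\beta)$. The operator $\operatorname{ad}z$ preserves $P$, with weights $0,1,0$. Shift $s$ to have weight zero, and shift $w$ so that $[z,w]=-w-\theta z$, where $\theta=\operatorname{tr}E$.

Then $w'=w+\theta z$ spans the space of weight $-1$. The element $[w',x]=Ex$ has weight $-1$, so $Ex=0$. The element $[w',y]=z+e_{12}x+2\theta y$ has weight zero, so $\theta=0$. Weights also give $[s,w]=\beta w$.

Shift $z$ by $e_{12}x$, so that $[w,y]=z$. The triple $(s,w,y)$ gives $[s,z]=0$. Rescaling $s$ yields V.1. As a Lie algebra, this is the direct sum of $\mathfrak{sl}_2$ and $\langle x,s+\nu z\rangle$.

In the other three cases $J$ is an abelian ideal. Put $a=a_{11}$. The triples $(s,w,J)$, $(z,w,J)$ and $(s,z,w)$ are equivalent to
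$$[S,E]=(2\beta+\gamma)E+c_yA+\rho S,\tag{10}$$
$$[A,E]=aE-(\operatorname{tr}E)A+\sigma S,\tag{11}$$
$$a\rho=(3\beta+2\gamma)\sigma,\qquad (a-A)p+(E-\operatorname{tr}E+\rho)c+(S-3\beta-2\gamma)q=0.\tag{12}$$
Here (12) gives the $s$- and $J$-components of the triple $(s,z,w)$. Its $w$- and $z$-components are the traces of (9) and (10).

**Case $A=E_{11}$.** By (9), $S=\operatorname{diag}(\beta,-\beta)$. Shift, in order, $w$ by $s$, $z$ by $y$, $s$ by $x$, and $w$ by $y$, to obtain $\sigma=e_{11}=c_x=q_y=0$. Then (11) gives $E=\tau N$, and (12) gives $\rho=0$. Equation (10) becomes $c_y=\beta\tau=0$, and (12) becomes $p_y=0$. Rescaling gives V.2.

**Case $A=N$.** By (9), $\gamma=0$. So we may take $S=E_{11}$, or $S=\delta N$ with $\delta\in\{0,1\}$. Equation (11) says
$$e_{21}=0,\qquad\sigma\beta=0,\qquad 2e_{22}=\sigma\delta.$$
Shift $z$ by $y$ to make $e_{12}=0$.

If $S=E_{11}$, shift $w$ by $s$ to make $E=0$. Then (10) gives $c_y=\rho=0$. Shift $w$ by an element of $J$ to make $p=0$. Now (12) gives $q=0$, and we have V.3.

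If $S=\delta N$, write $E=\operatorname{diag}(\lambda,\mu)$ and shift $s$ by $y$ to make $c_x=0$. Equations (10)–(12) become
$$c_y=\delta(\mu-\lambda-\rho),\qquad 2\mu=\sigma\delta,\qquad p_y=\delta q_y,\qquad(\rho-\lambda)c_y=0.$$
They give V.4 for $\delta=1$ and V.5 for $\delta=0$.

**Case $A=0$.** The subcase $S=0$ is treated in §5.4. Let $S\ne0$, so that (11) says $\sigma=0$.

If $2\beta+\gamma=0$, we may take $S=N$ or $S=\operatorname{diag}(1,-2)$.

- For $S=N$, (10) says $e_{21}=0$ and $\rho=e_{22}-e_{11}$. Shift $w$ by $s$ and $z$ by $y$ to make $e_{12}=c_x=0$. Then (12) says $q_y=0$ and $(e_{22}-2e_{11})c_y=0$. This is V.6.
- For $S=\operatorname{diag}(1,-2)$, (10) says that $\rho=0$ and $E$ is diagonal. Shifts of $z$ and $w$ make $c=p=0$ and $e_{11}=0$. Then (12) says $q=0$. This is V.7.

Otherwise scale so that $2\beta+\gamma=1$, and shift $w$ by $s$ to make $\rho=0$. Equation (10) is now $[S,E]=E$. If $E=0$, then (12) gives V.8. If $E\ne0$, then $\beta-\gamma=\pm1$, and after diagonalizing $S$ and rescaling there are two possibilities.

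- $S=\operatorname{diag}(2/3,-1/3)$ and $E=N$. Shifts of $z,w$ make $c=p=0$, and (12) says $q=0$. Replacing $s$ by $3s$ gives V.9.
- $S=E_{22}$ and $E=E_{21}$. Shifting $z,w,s$ by multiples of $x$ makes $c_x=0$ and $p=0$. Again (12) says $q=0$. This is V.10.

### 5.3. Type VI

Here $\beta=0$ and $a_{21}=\gamma/2$. We may take $S=2E_{22}$, $N$ or $0$.

**Case $S=2E_{22}$.** By (9), $A=E_{21}$. Shift $z$ and $s$ by multiples of $x$ to make $c=0$. Shift $w$ by an element of $\langle x,s\rangle$ so that $[s,w]=2w+\mu y$.

The weight spaces of $\operatorname{ad}s$ are now $\langle x,s\rangle$, of weight $0$, and $\langle y,z,w\rangle$, of weight $2$. The latter is an abelian ideal, and (8) reduces to VI.1. In VI.1 the actions of $x$ and $s$ on this ideal commute, so the Jacobi identity holds.

**Case $S=N$.** Put $m=a_{22}$. By (9), $a_{11}=m+1$. The triple $(w,x,y)$ says $1-m=(m-1)(m+1)$, so $m=1$ or $m=-2$.

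If $m=-2$, shift $s$ by $y$ to make $c_y=0$. In both cases, shift $z$ by $y$ and then $w$ by an element of $\langle s,y\rangle$ to make $c_x=e_{12}=p_x=0$.

The triples $(w,s,x)$ and $(w,s,y)$ say
$$e_{21}=(m+1)c_y,\qquad e_{21}=-c_y,\qquad e_{11}=e_{22}-\rho-a_{12}c_y.$$
Hence $c_y=e_{21}=0$. The triples $(z,w,x)$ and $(z,w,y)$ then say
$$(m+1)e_{22}=(1-m)e_{11},\qquad me_{11}=(2-m)e_{22},\qquad a_{12}=\sigma=0.$$
For both values of $m$ it follows that $E=0$ and $\rho=0$. The last triple $(z,s,w)$ says $(3-m)p_y=q_y=0$, so $p=0$ and $q\in kx$.

For $m=1$ this is VI.2. For $m=-2$, shifting $w$ by $x$ removes $q$ and gives VI.3.

**Case $S=0$.** The triple $(w,x,y)$ and the $s$-component of $(z,w,x)$ give
$$a_{11}a_{22}=0,\qquad(2a_{11}-a_{22})(a_{11}-2a_{22})=0.$$
Thus $a_{11}=a_{22}=0$, and we may take $A=N$ or $A=0$.

Let $A=N$. The triple $(w,s,x)$ is automatic, and $(w,s,y)$ says $c_y=0$. Shift $s$ and $z$ by multiples of $y$ to make $c=0$ and $e_{12}=0$. The triples $(z,w,x)$, $(z,w,y)$ and $(z,s,w)$ say $e_{21}=0$, $e_{22}=0$ and $p_y=0$, respectively. This is VI.4.

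### 5.4. The case $A=S=0$ in both types

Only the triple $(s,z,w)$ is nontrivial. It says
$$(E-\operatorname{tr}E+\rho+\varepsilon c_x)c=0.$$
Rescaling and shifting $y$ reduce $c$ to $0$, $x$ or $y$. This gives V.11 and VI.5.

## 6. Two primitive elements

### 6.1. Arbitrary dimension

Let $\mathfrak g$ be conilpotent with $P=J=\langle x,y\rangle$ and $\dim\mathfrak g\ge3$. By (3) there is $z$ with $dz=xy$. By (1), $\mathfrak g_2=J+kz$ is a sub-bialgebra.

**Proposition 3.** *If $\dim\mathfrak g\ge4$, then $J$ is abelian.*

*Proof.* Suppose $[x,y]=y$. Since $dx=0$, the transpose of $\operatorname{ad}x$ is a derivation of $\mathfrak g^*$. Its eigenvalues on $\mathfrak g^*/[\mathfrak g^*,\mathfrak g^*]=J^*$ are $0$ and $1$.

So the nilpotent Lie algebra $\mathfrak g^*$ is generated by two generalized eigenvectors, with eigenvalues $0$ and $1$. Every nonzero Lie monomial of length at least two involves the second generator. Hence all weights of $\operatorname{ad}x$ on $\mathfrak g/J$ are positive integers.

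By Lemma 1, $\operatorname{ad}x$ has trace zero on $\mathfrak g/\mathfrak g_2$. Therefore $\mathfrak g=\mathfrak g_2$, a contradiction. ∎

Assume from now on that $\dim\mathfrak g\ge4$. Then $\operatorname{ad}z$ restricts to an operator $A$ on $J$. Put $M=\operatorname{tr}A-2A$.

If $du=az$ with $a\in J$, then (1) gives, for some $B\in\operatorname{End}J$,
$$[u,b]=\det(a,Ab)\,z+Bb\quad(b\in J),\qquad d[u,z]=(Ma)z+(\operatorname{tr}B)xy.\tag{13}$$
By (3), such a $u$ exists with $a\ne0$. The triple $(u,x,y)$ says
$$\det(a,Ax)Ay=\det(a,Ay)Ax,$$
which forces $\det A=0$.

**Proposition 4.** *If $\dim\mathfrak g\ge5$, then $A$ is nilpotent.*

*Proof.* Suppose not. Then $A$ has distinct eigenvalues. By (13), the nonzero space $\{a\in J: az\text{ is exact}\}$ is $A$-stable. So we may assume that $A=\operatorname{diag}(a_1,a_2)$ and that $dw=xz$ for some $w$. Put $\eta=a_1-a_2\ne0$.

By (13), $K=\mathfrak g_2+kw$ is a sub-bialgebra and $[z,w]\equiv\eta w$ modulo $\mathfrak g_2$. Since $z=T_\xi w$ for some $\xi$, Lemma 1 shows that $\operatorname{ad}z$ has trace $\operatorname{tr}A+\eta$ on $\mathfrak g$. If $yz$ were also exact, the same argument would give trace $\operatorname{tr}A-\eta$. Hence $yz$ is not exact.

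The closed elements of $\Lambda^2K$ are spanned by $xy,xz,xw,yz$. By (3), it follows that $d^{-1}(\Lambda^2K)=K+kt$, where $dt=xw+\varepsilon yz$ for some $\varepsilon\in k$. For $b\in J$, condition (1) gives
$$\begin{aligned}d[t,b]&=x[w,b]+\varepsilon y(Ab),\\ d[t,z]&=[t,x]y+x[t,y]-(Ax)w+x[w,z]-\varepsilon(Ay)z.\end{aligned}\tag{14}$$
The first formula shows that $[t,x]\in\mathfrak g_2$ and $[t,y]\in a_2w+\mathfrak g_2$. The second shows that $d[t,z]$ lies in $\Lambda^2K$ and has $xw$-coefficient $-2\eta$. Thus
$$[J,t]\subseteq K,\qquad [z,t]\equiv2\eta t\pmod K.$$

Let $W$ be the $K$-submodule generated by $K+kt$. By (1), $dW\subseteq\Lambda^2W$. Choose $w_0\in w+\mathfrak g_2$ of weight $\eta$ for $\operatorname{ad}z$. By the Poincaré–Birkhoff–Witt theorem, $W/K$ is spanned by the classes of $(\operatorname{ad}w_0)^it$ for $i\ge0$. These have weights $(i+2)\eta$.

So the trace of $\operatorname{ad}z$ on $W/K$ is a positive integer multiple of $\eta$. This contradicts Lemma 1. ∎

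**Proof of Theorem B.** Write $H=Q(\mathfrak g)$. If $n\ge4$, then $J$ has zero bracket by Proposition 3. So the Hopf subalgebra $Q(J)$, which contains $P(H)$, is commutative.

Let $n\ge5$. By Proposition 4 we may take $A\in kN$. Then $(x,y,z)\mapsto(2x,y,2z)$ is an automorphism of $\mathfrak g_2$. It induces an automorphism $\varphi$ of $C=Q(\mathfrak g_2)\subseteq H$, with determinant $2$ on $P(H)$.

The Hopf algebra $C$ has GK-dimension three and $p(C)=2$. By [WZZ, Proposition 4.3] it is generated by $X$, $Y$ and an element $Z$ as in the statement. Such a $Z$ is unique modulo $P(H)$, so $\varphi(Z)\in2Z+P(H)$. Therefore the restriction of $\operatorname{ad}Z$ to $P(H)$ is conjugate to twice itself, and so it is nilpotent. ∎

We return to dimension five, where $J$ is abelian, $A$ is nilpotent and $M=-2A$.

### 6.2. Type VII

Define $u_a$ linearly in $a\in J$ by $u_x=u_1$ and $u_y=u_2$. Let $B_a$ be the operator in (13) for $u=u_a$. Then
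$$[u_a,z]=u_{Ma}+(\operatorname{tr}B_a)z+Ca$$
for some $C\in\operatorname{End}J$. Also
$$d[u_x,u_y]=[u_x,y]z+y[u_x,z]-[u_y,x]z-x[u_y,z].$$
Modulo $\Lambda^2\mathfrak g_2$, the right side is $y\,u_{Mx}-x\,u_{My}$. Exactness forces $M=0$, so $A=0$ and $\mathfrak g_2$ is an abelian ideal.

Put $a\circ b=(B_a+\operatorname{tr}B_a)b$ and $m=x\circ y-y\circ x$. Then $d[u_x,u_y]=mz-(\operatorname{tr}C)xy$, so
$$[u_x,u_y]=u_m-(\operatorname{tr}C)z+c,\qquad c\in J.$$
The Jacobi identity is now equivalent to
$$[B_x,B_y]=B_m,\qquad (B_x-\operatorname{tr}B_x)Cy-(B_y-\operatorname{tr}B_y)Cx=Cm.$$

As in §4.2, the first equation says that $\circ$ is left-symmetric. Changing the basis of $J$ transforms $\circ$ and also multiplies it by the determinant of the change. This factor can be removed, since rescaling $x,y$ by $\lambda$ multiplies the structure constants of $\circ$ by $\lambda^3$. So we may take $\circ$ from (4). With $c_1=Cx$ and $c_2=Cy$, we obtain family VII.

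### 6.3. Types VIII and IX

Here $d\mathfrak g=\langle xy,\ xz,\ xw+\varepsilon yz\rangle$. By (13) with $u=w$, we have $Ax\in kx$. Hence $A=\alpha N$, the element $w$ acts on $J$ by some $B=(b_{ij})$, and
$$[w,z]=(\operatorname{tr}B)z+p.$$
Formulas (14) apply here too. Put $\beta=b_{22}-\varepsilon\alpha$. For some $C=(c_{ij})\in\operatorname{End}J$ they give
$$[t,x]=b_{21}z+Cx,\qquad[t,y]=\beta z+Cy.$$
Set
$$\gamma=b_{11}+2\beta,\qquad\theta=\operatorname{tr}C+p_y,\qquad\kappa=c_{11}+\theta-\varepsilon b_{12}.$$
Then $d[t,z]=-b_{21}yz+\gamma xz+\theta xy$. So $b_{21}=0$ and $[t,z]=\gamma w+\theta z+q$. Finally,
$$d[t,w]=2\beta\,xw+(c_{21}-\varepsilon b_{11}-2\varepsilon b_{22})yz+\kappa\,xz+(q_y+\varepsilon p_x)xy.$$
The last instance of (1) is therefore
$$c_{21}=\varepsilon(\gamma+2b_{22}),\qquad[t,w]=2\beta t+\kappa w+(q_y+\varepsilon p_x)z+r.$$

We now impose the Jacobi identity. The triple $(w,z,y)$, the $z$-component of $(t,w,y)$, and the $w$-component of $(t,w,z)$ give
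$$\alpha b_{22}=0,\qquad\beta\gamma=0,\qquad\gamma(\operatorname{tr}B-2\beta)=0.$$
If $\gamma\ne0$, then $\beta=\operatorname{tr}B=0$ and $b_{22}^2=\varepsilon\alpha b_{22}=0$, which forces $\gamma=0$. So $\gamma=0$. That is, $b_{11}=-2\beta$, and $c_{21}=2\varepsilon b_{22}$.

The $y$-component of $(t,w,x)$ says $c_{21}(4\beta+b_{22})=0$. If $\varepsilon b_{22}\ne0$, then $\alpha=0$ and this reads $10b_{22}^2=0$, which is impossible. Hence $\varepsilon b_{22}=c_{21}=0$.

The only triples that remain nontrivial are $(t,z,y)$, $(t,w,x)$, $(t,w,y)$ and $(t,w,z)$. The first two give (15), the third gives (16), and the fourth gives (17):
$$\alpha(2c_{22}+p_y)=0,\qquad\beta(\theta-\varepsilon b_{12})=0;\tag{15}$$
$$\beta(2c_{22}+p_y)+\kappa b_{22}=0,\qquad b_{22}(c_{12}-p_x)=(\theta+c_{22}-\varepsilon b_{12})b_{12}+\alpha q_y;\tag{16}$$
$$\beta(p_y-2\theta)=\kappa(b_{22}-2\beta),\qquad(b_{22}-4\beta-B)q+(C-\kappa-\theta)p+\alpha r_yx=0.\tag{17}$$

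We may rescale $x,y$, and $z,w,t$ accordingly; if $\varepsilon=1$, the factor for $y$ must be the square of that for $x$. The following shifts also preserve $d$, for $u\in k$ and $a\in J$:
$$(y,t)\mapsto(y+ux,\ t+\varepsilon uw),\qquad(z,t)\mapsto(z+ux,\ t-\varepsilon uz),$$
$$(z,w,t)\mapsto(z+uy,\ w+uz,\ t+uw),\qquad(w,t)\mapsto(w+uy,\ t+uz),\qquad t\mapsto t+a.$$

**Case $b_{22}\ne0$.** Then $\varepsilon=\alpha=0$. Rescale and shift $y$ so that $B=\operatorname{diag}(-2,1)$. Shift $z$ to make $p=0$, and $t$ to make $r_y=0$. Equations (15)–(17) say $C=0$ and $q=0$. This is VIII.1.

**Case $\alpha\ne0$, $\varepsilon=0$.** Scale so that $\alpha=1$. Here $b_{22}=\beta=0$. Shift $z,w,t$, in this order, by multiples of $y$ to make $b_{12}=c_{12}=q_x=0$. Write $C=\operatorname{diag}(\lambda,\mu)$. The equations become
$$p_y=-2\mu,\qquad q_y=0,\qquad\mu(\mu-\lambda)=0,\qquad r_y=2(\lambda-\mu)p_x.$$
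This is VIII.2.

**Case $\alpha\ne0$, $\varepsilon=1$.** Scale so that $\alpha=1$. Then $\beta=-1$ and $b_{11}=2$. The first and third shifts change $(b_{12},c_{11})$ by $(2u,2u)$ and $(u,2u)$, so we can make both entries zero. Shift $w$ and $t$ by multiples of $y$ to make $p_x=r_y=0$. The equations then say $c_{22}=p_y=0$ and $q=0$. This is IX.1.

**Case $\alpha=b_{22}=0$.** Scale so that $B=\nu N$, and write $C=\begin{pmatrix}\lambda&\sigma\\0&\mu\end{pmatrix}$. The equations reduce to
$$\nu(\lambda+2\mu+p_y-\varepsilon)=0,\qquad(C-3\lambda-2\mu-2p_y+\varepsilon\nu)p=\nu q_yx.$$

If $\nu=0$, rescaling and shifting $y$ reduce $p$ to $0$, $x$ or $y$. This gives the first three alternatives of VIII.3 and IX.2.

If $\nu=1$, shift $z$ by $y$ so that $p=\tau y$. The equations become
$$\lambda+2\mu=\varepsilon-\tau,\qquad\tau(3\lambda+\mu+2\tau-\varepsilon)=0,\qquad q_y=\sigma\tau.$$
Their solutions are the last two alternatives.

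## 7. Proof of Theorem A

Sections 4–6 show that every five-dimensional conilpotent Lie bialgebra is isomorphic to one in Section 3. They also show that every listed bracket satisfies (1) and the Jacobi identity. By the equivalence $Q$ and (2), the corresponding Hopf algebras are exactly the connected Hopf algebras of GK-dimension five, and $p(H)$ is as stated.

It remains to separate the families. The type is the isomorphism class of $\mathfrak g^*$, so it is an invariant.

In type II the two families differ in whether $J$, the support of $d\mathfrak g$, is abelian. In types III and IV they differ in the Lie algebra $P$.

In types V and VI the cobracket determines the flag $kx\subset J\subset P\subset P+kz$. In type V it also determines $J+kz$, the support of $d\mathfrak g$. So the operator $S$ on $J$ is determined up to a scalar. The same holds for $A$ in type V, and in type VI when $S=0$. The case divisions by $A$ and $S$ are therefore invariant, and two comparisons remain.

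- In V.8, V.9 and V.10, the subspace $[[\mathfrak g,\mathfrak g],J]$ is zero, the line $kx$, and a line other than $kx$, respectively.
- The Lie algebras in VI.2 are solvable, whereas VI.3 is $\mathfrak{sl}_2\ltimes k^2$.

In types VIII and IX the cobracket determines the flag $kx\subset J\subset\mathfrak g_2\subset\mathfrak g_2+kw$. The condition $\alpha\ne0$ says that $\mathfrak g_2$ is nonabelian. The condition $b_{22}\ne0$ says that $\mathfrak g_2+kw$ acts nontrivially on $J/kx$. These conditions separate the remaining families. ∎
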